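\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\allowdisplaybreaks[3]
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\mc}{\mathcal}
\newcommand{\ox}{\otimes}
\newcommand{\id}{\mathbf{1}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}

\begin{document}
\title{Exact Order of the Strong Converse for\\ Quantum Dichotomies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When $n$ copies of a pair of quantum states are converted into copies of another pair at too high a rate, the best squared fidelity decays as $2^{-nE+o(n)}$, with an exponent $E$ found by Berta and Yao. We determine this fidelity up to a constant factor, for all finite-dimensional pairs and all rates. Its order is $n^{-\gamma}2^{-nE}$, where $\gamma$ is explicit and depends on the optimal R\'enyi order and on which of the pairs commute. When neither pair commutes, $\gamma=0$, so the sandwiched R\'enyi converse bound is tight up to a constant. Below the critical rate, attaining this order requires a coherent transformation: measure-and-prepare channels lose a factor of order $\sqrt n$, and $\frac12\log n+O(1)$ qubits of quantum memory are necessary and sufficient to avoid the loss.
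\end{abstract}

\begin{IEEEkeywords}
quantum dichotomies, strong converse, polynomial prefactor, sandwiched R\'enyi divergence, quantum memory
\end{IEEEkeywords}

\section{Introduction}

Let $(\rho_1,\sigma_1)$ and $(\rho_2,\sigma_2)$ be two pairs of quantum states, called dichotomies. The transformation problem asks for a channel that sends $\sigma_1^{\ox n}$ to $\sigma_2^{\ox m}$ and brings $\rho_1^{\ox n}$ as close as possible to $\rho_2^{\ox m}$. It is the basic conversion task in the resource theory of asymmetric distinguishability, and it describes Gibbs-preserving processes when $\sigma_1$ and $\sigma_2$ are thermal. The error can be made to vanish if the rate $r=m/n$ is below $D(\rho_1\|\sigma_1)/D(\rho_2\|\sigma_2)$, and it tends to one above this ratio~\cite{BST,WW}.

Finer asymptotics under the trace distance were obtained in~\cite{LCRTK}, with matching bounds for commuting targets. For general pairs, Berta and Yao~\cite{BY} showed that the optimal squared fidelity is $2^{-nE_{sc}+o(n)}$, where
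\begin{equation}
\label{eq:BY}
E_{sc}=\max_{0\leq s\leq1}\, s\Big\{rD^*_{\frac1{1+s}}(\rho_2\|\sigma_2)-D^*_{\frac1{1-s}}(\rho_1\|\sigma_1)\Big\}
\end{equation}
and $D^*_\alpha$ is the sandwiched R\'enyi divergence. The converse bound is due to Wang and Wilde~\cite{WW}. Strong converse exponents have since been found for channel interconversion~\cite{OYB}, for state merging~\cite{BCRT}, and for several covering problems under the trace distance~\cite{CGLQ}. Estimates that are sharp up to constant factors are available for hypothesis testing. These cover the classical strong converse regime~\cite{CN} and the quantum Hoeffding, Chernoff and Stein regimes~\cite{CL,NBHWX,GW}. For the transformation of general dichotomies, we know of no earlier determination of the $o(n)$ term.

In this paper we determine that term up to $O(1)$. We prove that the optimal squared fidelity is
\begin{equation}
\label{eq:intro}
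\Theta\big(n^{-\gamma}\,2^{-nE_{sc}}\big).
\end{equation}
If the maximizer $s$ in Eq.~\eqref{eq:BY} is $0$ or $1$, then $\gamma=0$. If $0<s<1$, which is the case for all rates between the first-order rate and a critical rate, then
\begin{equation}
\gamma=\begin{cases}
0 & \text{if both pairs commute or neither does},\\
s/2 & \text{if only the target pair commutes},\\
(1-s)/2 & \text{if only the source pair commutes}.
\end{cases}
\end{equation}
Commuting pairs with a constant likelihood ratio are exceptions to this rule, and we find $\gamma$ for them as well. For pure $\rho_2$, the same order holds under the trace distance. Thus both parts of the main theorem of~\cite{BY} are sharpened.

We also quantify the coherence that an optimal transformation needs. Suppose that neither pair commutes, that $0<s<1$, and that the channel may pass only an $N$-dimensional quantum system, together with arbitrary classical data, from its input to its output. Then the optimal squared fidelity is
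\begin{equation}
\Theta\Big(\min\Big\{1,\frac{N}{\sqrt n}\Big\}\,2^{-nE_{sc}}\Big),
\end{equation}
uniformly in $N$. The exponent alone therefore does not distinguish coherent transformations from measure-and-prepare ones, while the prefactor does.

The achievability proof in~\cite{BY} pinches both pairs, and our converse shows that this already loses a polynomial factor. We construct a coherent map instead. After passing to tilted states, we cut each of their eigenvectors into pieces according to the Nussbaum--Szko{\l}a log-likelihood ratio~\cite{NS}, as Li did to construct hypothesis tests~\cite{Li}. Each Kraus operator then carries about $\sqrt n$ pieces of a source eigenvector, in superposition, to the matching pieces of a target eigenvector. The main estimates say that for a noncommuting pair the spectral subspaces of the two states have squared overlaps of order $n^{-1/2}$. They allow us to scale up the Kraus operators, and they also give the converse bounds. A different overlap estimate of this order was proved in~\cite{GW} by Schur--Weyl duality, and the underlying spread over $\sqrt n$ levels is familiar from the theory of asymmetry~\cite{GMS}. Our estimates rest on Fourier analysis and the Araki--Lieb--Thirring inequality.

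Section~\ref{sec:pre} fixes notation and collects facts about R\'enyi divergences. Section~\ref{sec:main} states the problem and the results. Sections~\ref{sec:ach} and~\ref{sec:opt} prove the lower and the upper bounds on the fidelity. Section~\ref{sec:dis} lists open questions, and the Appendix contains auxiliary lemmas.

\section{Preliminaries}
\label{sec:pre}

\subsection{Notation}

Hilbert spaces are finite-dimensional and logarithms have base two. We write $\|X\|_p=(\tr|X|^p)^{1/p}$, and $\|X\|_\infty$ is the operator norm. Powers of a positive semidefinite operator are taken on its support. The spectral projection of a self-adjoint $X$ onto a set $I$ is $\{X\in I\}$, with abbreviations such as $\{X>x\}$. The standard normal distribution function is $\Phi$.

We write $f\lesssim g$ or $f=O(g)$ if $f\leq Cg$ for all large $n$, and $f\asymp g$ or $f=\Theta(g)$ if this holds in both directions. Constants may depend on the single-copy states and on fixed parameters such as the rate. They never depend on $n$, $m$, $N$, a spectral index, or the map being analyzed.

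The fidelity of $A,B\geq0$ is $F(A,B)=\|\sqrt A\sqrt B\|_1$. It is monotone in each argument and does not decrease under channels. It also satisfies~\cite{Watrous}
\begin{equation}
\label{eq:fid}
F(XAX^*,B)=F(A,X^*BX),\qquad F\Big(\sum_yA_y,\sum_yB_y\Big)\geq\sum_yF(A_y,B_y).
\end{equation}
For states, the purified distance is $P=\sqrt{1-F^2}$ and the trace distance is $d(\rho,\tau)=\frac12\|\rho-\tau\|_1$.

\subsection{Quantum R\'enyi divergences}

In this subsection $\sigma$ is a positive definite state and $\rho\geq0$ is nonzero. The sandwiched R\'enyi divergence~\cite{MDSFT,WWY} is
\[
D^*_\alpha(\rho\|\sigma)=\frac1{\alpha-1}\log\tr\big(\sigma^{\frac{1-\alpha}{2\alpha}}\rho\,\sigma^{\frac{1-\alpha}{2\alpha}}\big)^\alpha .
\]
For a state $\omega$, the relative entropy is $D(\omega\|\sigma)=\tr\omega(\log\omega-\log\sigma)$.

\begin{definition}
For $u\leq1$ let $A_u=\sigma^{-u/2}\rho\,\sigma^{-u/2}$ and $\psi(u)=\log\|A_u\|_{1/(1-u)}$. Thus $\psi(u)=uD^*_{1/(1-u)}(\rho\|\sigma)$ for $u\neq0,1$. For $u<1$, the \emph{tilted state} $\omega(u)$ is defined by
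\begin{equation}
\label{eq:tilt}
A_u=2^{\psi(u)}\,\omega(u)^{1-u}.
\end{equation}
We let $\omega(1)$ be any limit point of $\omega(u)$ as $u\uparrow1$.
\end{definition}

\begin{definition}
The pair $(\rho,\sigma)$ is \emph{flat} if $\rho$ is proportional to $\sigma Q$ for a projection $Q$ that commutes with $\sigma$. It is \emph{classical} if $\rho$ and $\sigma$ commute and the pair is not flat. Otherwise it is \emph{noncommuting}. These are the three \emph{types} of a pair.
\end{definition}

For a state $\omega$, the Nussbaum--Szko{\l}a distribution~\cite{NS} gives a pair $(\lambda,\kappa)$ of eigenvalues of $\omega$ and $\sigma$ the probability $\lambda\tr[\{\omega=\lambda\}\{\sigma=\kappa\}]$. The \emph{log-likelihood ratio} $L=\log(\lambda/\kappa)$ has mean $D(\omega\|\sigma)$, and we denote its variance by $V(\omega\|\sigma)$. For $(\omega^{\ox n},\sigma^{\ox n})$, each of $L$ and $\log\kappa$ is a sum of $n$ independent copies of the single-copy variable.

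\begin{proposition}
\label{prop:basic}
The following properties hold.
\begin{enumerate}[(i)]
\item The quantity $\psi(u)$ is additive under tensor products. For $u\in[0,1]$ it does not increase when a channel is applied to $\rho$ and $\sigma$~\cite{Beigi,FL}.
\item The function $\psi$ is continuous and convex, and $\psi'(u)=D(\omega(u)\|\sigma)$, with the left derivative at $u=1$.
\item The state $\omega(1)$ is supported on the eigenspace of the largest eigenvalue of $A_1$.
\item For $u<1$, the pairs $(\omega(u),\sigma)$ and $(\rho,\sigma)$ have the same type.
\item For a state $\omega$, $V(\omega\|\sigma)=0$ if and only if $(\omega,\sigma)$ is flat.
\end{enumerate}
\end{proposition}

Items (ii)--(v) are known or elementary; see~\cite{KR} for related uses of tilted states. A proof is given in the Appendix.

\section{Problem formulation and main results}
\label{sec:main}

We say that a completely positive map has \emph{memory $N$} if it has a Kraus representation in which every operator has rank at most $N$. Channels with this property are the partially entanglement-breaking channels of~\cite{CK}. They are exactly those that consist of an instrument with an $N$-dimensional quantum output, followed by a channel that depends on the classical outcome. Memory $1$ means measure-and-prepare, and $N=\infty$ is no restriction.

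\begin{definition}
For two dichotomies $(\rho_1,\sigma_1)$ and $(\rho_2,\sigma_2)$, let
\[
\FF_N(n,m)=\sup\big\{F^2(\mc E(\rho_1^{\ox n}),\rho_2^{\ox m}) : \mc E\text{ is a channel with memory }N,\ \mc E(\sigma_1^{\ox n})=\sigma_2^{\ox m}\big\},
\]
and let $\FF=\FF_\infty$. The smallest errors in purified distance and in trace distance, over all channels with $\mc E(\sigma_1^{\ox n})=\sigma_2^{\ox m}$, are denoted by $\epsilon^P(n,m)$ and $\epsilon^d(n,m)$.
\end{definition}

Since $\epsilon^P=\sqrt{1-\FF}$, we have $\FF/2\leq1-\epsilon^P\leq\FF$.

We first dispose of questions about supports. If $\supp\rho_1\not\subseteq\supp\sigma_1$, then measuring the support projection of $\sigma_1^{\ox n}$ and preparing $\sigma_2^{\ox m}$ or $\rho_2^{\ox m}$ shows that $\FF\to1$. Otherwise, every possible output is supported on $\supp\sigma_2^{\ox m}$. We may then restrict the two spaces to the supports of $\sigma_1$ and $\sigma_2$, and replace $\rho_2$ by its compression. If this compression is zero, then $\FF=0$. From now on we therefore assume that
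\[
\sigma_1>0,\qquad\sigma_2>0,\qquad\tr\rho_1=1,\qquad 0<\tr\rho_2\leq1,
\]
and types refer to these reduced pairs.

For $s\in[0,1]$, let $\psi_1(s)$ and $\omega_1$ be $\psi(s)$ and $\omega(s)$ for the source pair. Let $\psi_2(s)$ and $\omega_2$ be $-\psi(-s)$ and $\omega(-s)$ for the target pair. Set
\begin{equation}
E(s)=r\psi_2(s)-\psi_1(s),\qquad Z_s(n,m)=2^{\,n\psi_1(s)-m\psi_2(s)}.
\end{equation}
Eq.~\eqref{eq:BY}, with the endpoints understood as limits, reads $E_{sc}=\max_{0\leq s\leq 1}E(s)$. By Proposition~\ref{prop:basic}, $E$ is concave and
\begin{equation}
\label{eq:slope}
E'(s)=rD(\omega_2\|\sigma_2)-D(\omega_1\|\sigma_1).
\end{equation}

The known converse~\cite{WW,BY} is
\begin{equation}
\label{eq:WW}
\FF(n,m)\leq Z_s(n,m)\qquad\text{for all }s\in[0,1].
\end{equation}
It follows from Proposition~\ref{prop:basic}(i) and H\"older's inequality in the form
\[
F^2(\tau,\rho)=\big\|\sqrt\tau\,\sigma^{-\frac s2}\sigma^{\frac s2}\sqrt\rho\,\big\|_1^2\leq\big\|\sigma^{-\frac s2}\tau\sigma^{-\frac s2}\big\|_{\frac1{1-s}}\big\|\sigma^{\frac s2}\rho\,\sigma^{\frac s2}\big\|_{\frac1{1+s}}.
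\]
Our first result gives the order of the gap in Eq.~\eqref{eq:WW}. The elementary case of two flat pairs is solved in Remark~\ref{rem:flat}.

\begin{theorem}
\label{thm:main}
Suppose that the two pairs are not both flat. Fix $r>0$ and $C_0>0$, and let $s$ maximize $E$ on $[0,1]$. Then, uniformly over integers $m$ with $|m-rn|\leq C_0\sqrt n$,
\begin{equation}
\label{eq:main}
\FF(n,m)\asymp n^{-\gamma}Z_s(n,m).
\end{equation}
Here $\gamma=0$ if $s\in\{0,1\}$. For $0<s<1$, the value of $\gamma$ is given by the table
\begin{equation}
\label{eq:table}
\begin{array}{l|ccc}
\text{source}\ \backslash\ \text{target}&\text{flat}&\text{classical}&\text{noncommuting}\\ \hline
\text{flat}&-&(1+s)/2&1/2\\
\text{classical}&(1-s)/2&0&(1-s)/2\\
\text{noncommuting}&1/2&s/2&0
\end{array}
\end{equation}
In particular, $1-\epsilon^P(n,\lfloor rn\rfloor)\asymp n^{-\gamma}2^{-nE_{sc}}$. If $s\in\{0,1\}$ and $E'(s)\neq0$, then moreover $\FF(n,m)/Z_s(n,m)\to1$.
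\end{theorem}

A flat target turns the problem into binary hypothesis testing. That column is included for completeness, and its classical entry is known~\cite{CN}.

If one of the pairs commutes, we can dephase that side in a common eigenbasis without loss, so $\FF_1=\FF$. Our second result concerns the remaining case.

\begin{theorem}
\label{thm:memory}
In the setting of Theorem~\ref{thm:main}, suppose that both pairs are noncommuting and that $0<s<1$. Then, uniformly in $N\geq1$,
\begin{equation}
\FF_N(n,m)\asymp\min\Big\{1,\frac N{\sqrt n}\Big\}\,Z_s(n,m).
\end{equation}
\end{theorem}

\begin{remark}
Suppose that $\tr\rho_2=1$, $\rho_1\neq\sigma_1$ and $\rho_2\neq\sigma_2$. By concavity, $0<s<1$ holds when
\[
\frac{D(\rho_1\|\sigma_1)}{D(\rho_2\|\sigma_2)}<r<r_{\rm cr}:=\frac{\psi_1'(1)}{\psi_2'(1)},
\]
and $s=1$ for $r\geq r_{\rm cr}$. This interval is nonempty unless both pairs are flat, because $\psi''(0)=V(\rho\|\sigma)\ln2$~\cite{LT}. Since $\FF(n,m)$ is nonincreasing in $m$, Theorem~\ref{thm:main} shows that for $r$ in this interval the largest $m$ with $\FF(n,m)\geq2^{-nE_{sc}}$ is
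\[
m=rn-\frac{\gamma}{\psi_2(s)}\log n+O(1).
\]
\end{remark}

\begin{remark}
If the original target $\rho_2$ is pure, then $P^2\leq d\leq P$ for distances to $\rho_2^{\ox m}$, as noted in~\cite{BY}. Hence $\FF/2\leq1-\epsilon^d\leq\FF$, and Eq.~\eqref{eq:main} also holds for $1-\epsilon^d(n,m)$.
\end{remark}

\begin{remark}
\label{rem:flat}
Let both pairs be flat, say $\rho_1=\sigma_1Q_1/x_1$ and $\rho_2=t\sigma_2Q_2/x_2$ with $x_1=\tr\sigma_1Q_1$ and $x_2=\tr\sigma_2Q_2$. Put $z=\min\{1,x_2^m/x_1^n\}$. Then $\FF(n,m)=\min_sZ_s(n,m)=t^mz$. Indeed, $Z_s=t^m(x_2^m/x_1^n)^s$, and the value $t^mz$ is attained by applying Lemma~\ref{lem:complete} in the Appendix to $X\mapsto z\tr[Q_1^{\ox n}X](\rho_2/t)^{\ox m}$.
\end{remark}

\section{Proof of the achievability part}
\label{sec:ach}

For $0<s<1$ the proof has three steps. We first factor out $Z_s$, which leaves an intermediate quantity $G_N$ defined by the tilted states. We then estimate the overlaps between the spectral subspaces of a single pair. Finally we construct a map and evaluate its fidelity. The cases $s\in\{0,1\}$ are treated at the end of the section, and until then $0<s<1$.

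For $X\geq0$, let $\widehat X$ be obtained by rounding each positive eigenvalue down to an integer power of two, a device also used in~\cite{TH}. It commutes with $X$, and $\widehat X\leq X\leq2\widehat X$. Write $\Sigma_1=\sigma_1^{\ox n}$ and $\Sigma_2=\sigma_2^{\ox m}$, and put
\[
\Omega_1=\widehat{\omega_1^{\ox n}},\qquad S_1=\widehat{\Sigma_1},\qquad\Omega_2=\widehat{\omega_2^{\ox m}},\qquad S_2=\widehat{\Sigma_2}.
\]

\begin{definition}
A completely positive map $\mc T$ is \emph{admissible} if
\begin{equation}
\label{eq:adm}
\mc T^*(S_2^s)\leq S_1^s\qquad\text{and}\qquad\mc T(S_1^{1-s})\leq S_2^{1-s}.
\end{equation}
Let $G_N$ be the supremum of $F^2(\mc T(\Omega_1^{1-s}),\Omega_2^{1+s})$ over admissible maps with memory $N$, and let $G=G_\infty$.
\end{definition}

\begin{proposition}
\label{prop:normal}
For all $n$, $m$ and $N$, we have $\frac12G_N\leq\FF_N(n,m)/Z_s(n,m)\leq8G_N$.
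\end{proposition}

\begin{proof}
By Lemma~\ref{lem:complete}, $\FF_N$ does not change if we optimize over all completely positive $\mc M$ with memory $N$, $\mc M^*(\id)\leq\id$ and $\mc M(\Sigma_1)\leq\Sigma_2$. Substitute
\[
\mc M(X)=\Sigma_2^{s/2}\,\mc T\big(\Sigma_1^{-s/2}X\Sigma_1^{-s/2}\big)\,\Sigma_2^{s/2}.
\]
This preserves the ranks of Kraus operators. The two constraints become Eq.~\eqref{eq:adm} with $\Sigma_1,\Sigma_2$ in place of $S_1,S_2$. By Eqs.~\eqref{eq:fid} and~\eqref{eq:tilt},
\[
F^2\big(\mc M(\rho_1^{\ox n}),\rho_2^{\ox m}\big)=Z_s(n,m)\,F^2\big(\mc T((\omega_1^{\ox n})^{1-s}),(\omega_2^{\ox m})^{1+s}\big).
\]
If $\mc T$ satisfies the constraints for either $(\Sigma_1,\Sigma_2)$ or $(S_1,S_2)$, then $\mc T/2$ satisfies them for the other. Rounding the tilted states lowers the squared fidelity by a factor of at most $2^{1-s}2^{1+s}=4$.
\end{proof}

In the second step we consider one pair of states $(\omega,\sigma)$ with $\sigma>0$. Write
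\[
\Omega=\widehat{\omega^{\ox n}}=\sum_{i\in\mathbb Z}2^{-i}P_i,\qquad S=\widehat{\sigma^{\ox n}}=\sum_{j\in\mathbb Z}2^{-j}\Pi_j,
\]
where only finitely many of the spectral projections are nonzero. For each integer \emph{level} $k$ define
\begin{equation}
W_k=\sum_iP_i\Pi_{i+k}P_i,\qquad\pi(k)=\tr\Omega W_k.
\end{equation}
The operator $W_k$ commutes with every $P_i$, and $\sum_k\pi(k)=\tr\Omega\leq1$. Let $(\lambda,\kappa)$ have the Nussbaum--Szko{\l}a distribution of $(\omega^{\ox n},\sigma^{\ox n})$, with log-likelihood ratio $L$, and let $K=\lceil-\log\kappa\rceil-\lceil-\log\lambda\rceil$. Then
\begin{equation}
\label{eq:K}
|K-L|<1,\qquad\tfrac12\Pr[K=k]\leq\pi(k)\leq\Pr[K=k].
\end{equation}
We attach two scales to the pair:
\begin{equation}
(\mu,w)=\begin{cases}(1,1)&\text{if it is flat},\\(n^{-1/2},1)&\text{if it is classical},\\(n^{-1/2},n^{-1/2})&\text{if it is noncommuting}.\end{cases}
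\end{equation}
The next lemma shows that $\mu$ bounds the weight of a level and that $w$ bounds the typical eigenvalues of $W_k$.

\begin{lemma}
\label{lem:moment}
For a fixed integer $p\geq0$, let $\pi^{(p)}(k)=w^{-p}\tr\Omega W_k^{p+1}$, so that $\pi^{(0)}=\pi$. Then
\[
\max_k\pi^{(p)}(k)\lesssim\mu\qquad\text{and}\qquad\sum_k\pi^{(p)}(k)\lesssim1.
\]
\end{lemma}

\begin{proof}
For $p=0$ this follows from Eq.~\eqref{eq:K}, Proposition~\ref{prop:basic}(v) and Lemma~\ref{lem:prob}(i) in the Appendix. If the pair commutes, then $W_k$ is a projection and $\pi^{(p)}=\pi$. So let the pair be noncommuting and $p\geq1$.

Let $\{\ket y\}$ be an eigenbasis of $\sigma$ with eigenvalues $\kappa_y$. Draw $(y,y')$ with probability $|\bra y\sqrt\omega\ket{y'}|^2$ and put
\begin{equation}
\label{eq:xi}
\xi=\log\kappa_y-\log\kappa_{y'}.
\end{equation}
This variable is symmetric. It is not identically zero, because $\sqrt\omega$ does not commute with $\sigma$. Hence it has positive variance, and there are $\zeta>0$ and $\eta\in(0,1]$ with $\mathbb E\cos(t\xi)\leq e^{-\zeta t^2}$ for $|t|\leq\eta$.

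Let $U_t=e^{\mathrm it\log\sigma}$ and $q=2p+1$. The Araki--Lieb--Thirring inequality~\cite{Araki} states that $\tr(BAB)^z\leq\tr B^zA^zB^z$ for $A,B\geq0$ and $z\geq1$. For $|t|\leq\eta$ it gives
\begin{equation}
\label{eq:ALT}
\begin{split}
\big\|\omega^{\frac1{2q}}U_t\,\omega^{\frac1{2q}}\big\|_q^q&=\tr\big(\omega^{\frac1{2q}}U_t\,\omega^{\frac1q}U_t^*\omega^{\frac1{2q}}\big)^{q/2}\\
&\leq\tr\sqrt\omega\,U_t\sqrt\omega\,U_t^*=\mathbb E\cos(t\xi)\leq e^{-\zeta t^2}.
\end{split}
\end{equation}
As in the proof of Esseen's concentration inequality~\cite{Petrov}, we use the function
\[
f(x)=\int_{-\eta}^\eta g(t)e^{\mathrm itx}\,dt=2\Big(\frac{\sin(\eta x/2)}{\eta x/2}\Big)^2,\qquad g(t)=\frac2\eta\Big(1-\frac{|t|}\eta\Big).
\]
It is nonnegative, and it is at least $1$ on $[0,1]$. Hence $\Pi_j\leq f(\log\sigma^{\ox n}+j)$, and
\[
0\leq\Omega^{\frac1{2q}}W_k\Omega^{\frac1{2q}}\leq\int_{-\eta}^\eta g(t)\sum_ie^{\mathrm it(i+k)}P_i\,\Omega^{\frac1{2q}}U_t^{\ox n}\Omega^{\frac1{2q}}P_i\,dt.
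\]
The map $X\mapsto\sum_ie^{\mathrm it(i+k)}P_iXP_i$ is a pinching followed by multiplication by a contraction, so it does not increase $\|\cdot\|_q$. Also, $\Omega^{1/(2q)}$ equals $(\omega^{\ox n})^{1/(2q)}$ times a commuting contraction. Taking norms and using Eq.~\eqref{eq:ALT}, we get
\[
(\tr\Omega W_k^q)^{1/q}\leq\int_{-\eta}^\eta g(t)\big\|\omega^{\frac1{2q}}U_t\,\omega^{\frac1{2q}}\big\|_q^n\,dt\leq\frac2\eta\int_{\mathbb R}e^{-\zeta nt^2/q}\,dt\lesssim w.
\]
By the Cauchy--Schwarz inequality,
\[
\pi^{(p)}(k)\leq w^{-p}\sqrt{\pi(k)\tr\Omega W_k^{2p+1}}\lesssim\sqrt{w\,\pi(k)}.
\]
The first claim follows from $\pi(k)\lesssim\mu=w$. The second follows from $\sum_k\sqrt{\pi(k)}\lesssim n^{1/4}$, which holds by Eq.~\eqref{eq:K} and Lemma~\ref{lem:prob}(iii).
\end{proof}

To construct a map, we need the overlaps to be small in operator order and not only on average. We achieve this by discarding a small part of the weight.

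\begin{definition}
A \emph{cut-off of height $v$} is a family of projections $Q_{ij}\leq\Pi_j$ such that
\[
\sum_iQ_{ij}P_iQ_{ij}\leq v\,\Pi_j\qquad\text{for every }j.
\]
Its \emph{retained weight} is $\tilde\pi(k)=\sum_i2^{-i}\tr P_iQ_{i,i+k}\leq\pi(k)$. The \emph{trivial} cut-off $Q_{ij}=\Pi_j$ has height $1$ and $\tilde\pi=\pi$.
\end{definition}

\begin{lemma}
\label{lem:cut}
Let the pair be noncommuting, and fix $\delta>0$.
\begin{enumerate}[(i)]
\item There is a cut-off of height $O(w)$ with $\sum_k(\pi(k)-\tilde\pi(k))\leq\delta$.
\item For each level $k$ there is a cut-off of height $O(w)$ with $\pi(k)-\tilde\pi(k)\leq\delta n^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $B>1$ be a constant to be chosen. Put $H_j=\Pi_j\Omega\Pi_j$ and
\[
Q_{ij}=\big\{B^{-1}w2^{-i}\leq H_j\leq Bw2^{-i}\big\}.
\]
Since $P_i\leq2^i\Omega$, we have $Q_{ij}P_iQ_{ij}\leq2^iQ_{ij}H_jQ_{ij}\leq BwQ_{ij}$. A positive number lies in at most $2\log B+1$ of the intervals that define the $Q_{ij}$. So this cut-off has height $B(2\log B+1)w$.

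Let $Q^+_{ij}=\{H_j>Bw2^{-i}\}$ and $Q^-_{ij}=\{0<H_j<B^{-1}w2^{-i}\}$. A vector in the range of $\Pi_j$ that is annihilated by $H_j$ is annihilated by $\Omega$, and hence by every $P_i$. The discarded weight is therefore $\delta_++\delta_-$, where $\delta_\pm=\sum_{i,j}2^{-i}\tr P_iQ^\pm_{ij}$.

From $Q^+_{ij}\leq(Bw2^{-i})^{-1/2}\sqrt{H_j}$, the Cauchy--Schwarz inequality and $\sum_j\tr H_j\leq1$, we obtain
\[
\delta_+\leq\frac1{\sqrt{Bw}}\sum_j\tr\sqrt\Omega\sqrt{H_j}\leq\Big(\frac1{Bw}\sum_j\big\|\Pi_j\sqrt\Omega\,\Pi_j\big\|_2^2\Big)^{1/2}.
\]
The last sum does not decrease if $\sqrt\Omega$ is replaced by the larger operator $\sqrt{\omega}^{\,\ox n}$. Expanding in the product eigenbasis of $\sigma^{\ox n}$ then bounds it by $\Pr[|\xi_1+\dots+\xi_n|<1]$, where the $\xi_t$ are independent copies of the variable in Eq.~\eqref{eq:xi}. This probability is $O(w)$ by Lemma~\ref{lem:prob}(i). Thus $\delta_+\leq CB^{-1/2}$, with $C$ independent of $B$.

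Next, $Q^-_{ij}\leq B^{-1}w2^{-i}H_j^{-1}$. The operator $\sqrt\Omega\,H_j^{-1}\sqrt\Omega$ is a projection, because it equals $X^*(XX^*)^{-1}X$ for $X=\Pi_j\sqrt\Omega$. Hence
\[
\sum_i2^{-i}\tr P_iQ^-_{ij}\leq\frac wB\tr\Omega^2H_j^{-1}\leq\frac wB.
\]
The left side is also at most $\tr H_j$, so it is at most the geometric mean of the two bounds. We have $\tr H_j\leq\Pr[\lceil-\log\kappa\rceil=j]$, and $\log\kappa$ has variance $O(n)$. Lemma~\ref{lem:prob}(iii) now gives
\[
\delta_-\leq\sqrt{\frac wB}\sum_j\sqrt{\tr H_j}\leq CB^{-1/2}.
\]
A large enough $B$ makes $\delta_++\delta_-\leq\delta$.

(ii) Put $Q_{ij}=\{0<\Pi_jP_i\Pi_j\leq Bw\}$ if $j=i+k$, and $Q_{ij}=0$ otherwise. This cut-off has height $Bw$. The operators $\Pi_jP_i\Pi_j$ and $P_i\Pi_jP_i$ have the same nonzero eigenvalues, so
\[
\pi(k)-\tilde\pi(k)=\tr\big[\Omega W_k\{W_k>Bw\}\big]\leq\pi^{(1)}(k)/B.
\]
By Lemma~\ref{lem:moment}, a large enough $B$ suffices.
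\end{proof}

In the third step we apply these notions to $(\omega_1,\sigma_1)$ with $n$ copies and to $(\omega_2,\sigma_2)$ with $m$ copies. Subscripts $x\in\{1,2\}$ distinguish the two, and we write $\bar\pi_x=\max_k\pi_x(k)$.

\begin{proposition}
\label{prop:map}
Take cut-offs of heights $v_1$ and $v_2$ for the two pairs, an integer $h$, and a partition $\mc I$ of a finite nonempty set $J\subset\mathbb Z$ into sets of size at most $N$. Put
\[
c^2=\min\Big\{\frac{2^{hs}}{\bar\pi_2v_1},\frac{2^{-h(1-s)}}{\bar\pi_1v_2}\Big\},\qquad\Gamma=\sum_{k\in J}\tilde\pi_1(k)\tilde\pi_2(k+h).
\]
Then $G_N\geq c^2\Gamma^2/|\mc I|$. If both pairs commute and both cut-offs are trivial, then also $G\geq c^2\Gamma^2/\bar\pi_1$.
\end{proposition}

\begin{proof}
Let $\{\ket a\}$ be an orthonormal eigenbasis of the support of $\Omega_1$, with eigenvalues $\lambda_a=2^{-i(a)}$. Define
\[
\ket{a,k}=Q_{i(a),i(a)+k}\ket a,\qquad e_a(k)=\langle a|a,k\rangle=\langle a,k|a,k\rangle.
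\]
For fixed $a$, these vectors are mutually orthogonal, and $S_1\ket{a,k}=\lambda_a2^{-k}\ket{a,k}$. Furthermore, $\sum_a\lambda_ae_a(k)=\tilde\pi_1(k)$, and for every $\theta>0$,
\begin{equation}
\label{eq:frame}
\sum_{a,k}(\lambda_a2^{-k})^\theta\proj{a,k}=\sum_j2^{-j\theta}\sum_iQ_{ij}P_iQ_{ij}\leq v_1S_1^\theta.
\end{equation}
Define $\ket b$, $\lambda_b$, $\ket{b,k}$ and $e_b(k)$ in the same way for the target. Let $\mc T$ have the Kraus operators
\begin{equation}
T_{abI}=c\,\lambda_a^{s/2}\lambda_b^{(1-s)/2}\sum_{k\in I}\ket{b,k+h}\bra{a,k},\qquad I\in\mc I.
\end{equation}
Each has rank at most $N$. Orthogonality in $k$ and Eq.~\eqref{eq:frame} give
\begin{align*}
\mc T^*(S_2^s)&=c^2\sum_{a,b}\sum_{k\in J}\lambda_a^s\lambda_b^{1-s}(\lambda_b2^{-k-h})^se_b(k+h)\proj{a,k}\\
&=c^22^{-hs}\sum_a\sum_{k\in J}\tilde\pi_2(k+h)(\lambda_a2^{-k})^s\proj{a,k}\leq c^22^{-hs}\bar\pi_2v_1S_1^s.
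\end{align*}
In the same way,
\begin{align*}
\mc T(S_1^{1-s})&=c^22^{h(1-s)}\sum_b\sum_{k\in J}\tilde\pi_1(k)(\lambda_b2^{-k-h})^{1-s}\proj{b,k+h}\\
&\leq c^22^{h(1-s)}\bar\pi_1v_2S_2^{1-s}.
\end{align*}
By the choice of $c$, the map is admissible.

Let $t_{abI}=\sum_{k\in I}e_a(k)e_b(k+h)$ and $\tau_b=\sum_{a,I}T_{abI}\Omega_1^{1-s}T_{abI}^*$. Using $\Omega_1^{1-s}\geq\lambda_a^{1-s}\proj a$ in the terms with index $a$, we find
\[
\bra b\tau_b\ket b\geq c^2\lambda_b^{1-s}\sum_{a,I}\lambda_at_{abI}^2.
\]
The inequality in Eq.~\eqref{eq:fid} then yields
\begin{equation}
\label{eq:Flower}
F\big(\mc T(\Omega_1^{1-s}),\Omega_2^{1+s}\big)\geq\sum_bF\big(\tau_b,\lambda_b^{1+s}\proj b\big)\geq c\sum_b\lambda_b\Big(\sum_{a,I}\lambda_at_{abI}^2\Big)^{1/2}.
\end{equation}
We have $\sum_{a,I}\lambda_a\leq|\mc I|$ and $\sum_{a,b,I}\lambda_a\lambda_bt_{abI}=\Gamma$. By the Cauchy--Schwarz inequality, the right side is at least $c\,\Gamma/\sqrt{|\mc I|}$.

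For the last claim, take $\mc I=\{J\}$ and choose bases that also diagonalize $S_1$ and $S_2$. Each basis vector then has a single level. So $t_{abJ}\in\{0,1\}$, and $z_b:=\sum_a\lambda_at_{abJ}\leq\bar\pi_1$. The right side of Eq.~\eqref{eq:Flower} equals $c\sum_b\lambda_b\sqrt{z_b}\geq c\,\Gamma/\sqrt{\bar\pi_1}$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:memory} for $0<s<1$]
Write $D_x=D(\omega_x\|\sigma_x)$. Eq.~\eqref{eq:slope} gives $D_1=rD_2$, and the tilted pairs have the types of the original pairs. Take the variables $(K_1,L_1)$ and $(K_2,L_2)$ of Eq.~\eqref{eq:K} to be independent. The mean of $L_2-L_1$ is $(m-rn)D_2$, which is $O(\sqrt n)$ in absolute value. Its variance is $\Theta(n)$, since the pairs are not both flat.

Let $h_0=\log\frac{\mu_2w_1}{\mu_1w_2}$, so that $|h_0|=O(\log n)$. By Lemma~\ref{lem:prob}(ii), there is a constant $\Lambda$ such that $\Pr[|K_2-K_1-h_0|\leq\Lambda+2]\geq n^{-1/2}$. By Eq.~\eqref{eq:K}, some integer $h$ with $|h-h_0|\leq\Lambda+2$ therefore satisfies
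\begin{equation}
\label{eq:overlap}
\sum_k\pi_1(k)\pi_2(k+h)\geq\frac{c_0}{\sqrt n},\qquad c_0=\frac1{4(2\Lambda+5)}.
\end{equation}
We now choose cut-offs of heights $v_x\lesssim w_x$, and a set $J$ with $|J|\lesssim\sqrt n$, such that $\Gamma\gtrsim n^{-1/2}$. A commuting pair always receives the trivial cut-off.

Suppose that neither pair is flat. For a noncommuting pair use Lemma~\ref{lem:cut}(i). By Chebyshev's inequality, there is a set $J$ of size $O(\sqrt n)$ outside which $\pi_1$ has weight at most $\delta$. Then
\[
\Gamma\geq c_0n^{-1/2}-2\delta\bar\pi_2-\delta\bar\pi_1.
\]
Since $\bar\pi_x\lesssim n^{-1/2}$, a small constant $\delta$ suffices.

Suppose that one pair is flat. Its weight is carried by at most two levels, so some $k$ has $\pi_1(k)\pi_2(k+h)\geq c_0/(2\sqrt n)$. Take $J=\{k\}$. If the other pair is noncommuting, apply Lemma~\ref{lem:cut}(ii) to it with a small constant $\delta$, at level $k$ for the source or level $k+h$ for the target. Again $\Gamma\gtrsim n^{-1/2}$.

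From $\bar\pi_x\lesssim\mu_x$, $v_x\lesssim w_x$ and $2^h\asymp2^{h_0}$, we get $c^2\gtrsim(\mu_2w_1)^{s-1}(\mu_1w_2)^{-s}$. The order of this expression is
\[
\begin{array}{l|ccc}
\text{source}\ \backslash\ \text{target}&\text{flat}&\text{classical}&\text{noncommuting}\\ \hline
\text{flat}&-&n^{(1-s)/2}&n^{1/2}\\
\text{classical}&n^{s/2}&n^{1/2}&n^{(1+s)/2}\\
\text{noncommuting}&n^{1/2}&n^{1-s/2}&n
\end{array}
\]
Proposition~\ref{prop:map} with $\mc I=\{J\}$ gives $G\gtrsim c^2/n$. For the first two entries of the second row, its last claim gives $G\gtrsim c^2/\sqrt n$. In all eight cases this is $G\gtrsim n^{-\gamma}$, with $\gamma$ as in Eq.~\eqref{eq:table}.

For Theorem~\ref{thm:memory}, split $J$ into $\lceil|J|/N\rceil\lesssim\max\{1,\sqrt n/N\}$ sets of size at most $N$. This gives $G_N\gtrsim\min\{1,N/\sqrt n\}$. Proposition~\ref{prop:normal} turns these estimates into the claimed bounds.
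\end{proof}

At the endpoints, a binary test followed by a preparation is enough.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $s\in\{0,1\}$]
The upper bound is Eq.~\eqref{eq:WW}. Write $D_x=D(\omega_x\|\sigma_x)$ and $V_x=V(\omega_x\|\sigma_x)$, and fix $\varepsilon\in(0,1)$. Lemma~\ref{lem:second} in the Appendix provides tests $M_x$ and subnormalized states $X_x$ for the two tilted pairs, with $n$ and $m$ copies respectively. Define
\[
\mc M(Y)=\begin{cases}\tr[M_1Y]\,X_2,&s=0,\\[2pt]\tr\big[\Sigma_1^{-1/2}X_1\Sigma_1^{-1/2}Y\big]\,\Sigma_2^{1/2}M_2\Sigma_2^{1/2},&s=1.\end{cases}
\]
The hypotheses of Lemma~\ref{lem:complete} hold if $\tr[M_1\Sigma_1]X_2\leq\Sigma_2$ in the first case, and if $\tr[M_2\Sigma_2]X_1\leq\Sigma_1$ in the second. Since $s$ is a maximizer, $E'(0)\leq0$ in the first case and $E'(1)\geq0$ in the second. By Eq.~\eqref{eq:slope}, it suffices in both cases that
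\begin{equation}
\label{eq:budget}
n|E'(s)|-C_0D_2\sqrt n+\big(\sqrt{nV_1}+\sqrt{mV_2}\big)\Phi^{-1}(\varepsilon)\geq C\log n,
\end{equation}
where $C$ depends on $\varepsilon$.

For $s=0$ we have $\omega_1=\rho_1$ and $\omega_2=\rho_2/\tr\rho_2$, so the squared fidelity is at least $(1-\varepsilon)^2Z_0$. For $s=1$, let $Q$ be the support projection of $\omega_1^{\ox n}$. Proposition~\ref{prop:basic}(iii) gives $\Sigma_1^{-1/2}\rho_1^{\ox n}\Sigma_1^{-1/2}\geq2^{n\psi_1(1)}Q$. Also $F(M_2,(\omega_2^{\ox m})^2)\geq\tr\sqrt{M_2}\,\omega_2^{\ox m}\geq1-\varepsilon$. Hence
\begin{equation}
\label{eq:end}
F^2\big(\mc M(\rho_1^{\ox n}),\rho_2^{\ox m}\big)\geq(1-\varepsilon)^2\,Z_1\tr X_1Q\geq(1-\varepsilon)^3Z_1,
\end{equation}
where we used $\tr X_1Q\geq F^2(X_1,\omega_1^{\ox n})$.

If $E'(s)\neq0$, then Eq.~\eqref{eq:budget} holds for every $\varepsilon$ and all large $n$, so $\FF/Z_s\to1$. If $V_1+V_2>0$, it holds for a fixed $\varepsilon$ close to $1$, so $\FF\gtrsim Z_s$.

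It remains to consider $E'(s)=V_1=V_2=0$. By Proposition~\ref{prop:basic}(iv) and (v), this forces $s=1$, a flat target, and a flat pair $(\omega_1,\sigma_1)$. In this degenerate case the maps above are exact: we take $M_2$ to be the support projection of $\omega_2^{\ox m}$ and $X_1=z\,\omega_1^{\ox n}$ with $z=\min\{1,2^{(m-rn)D_2}\}$. The first inequality in Eq.~\eqref{eq:end}, with $\varepsilon=0$, gives $\FF\geq zZ_1$. This is $\FF\gtrsim Z_1$ on the range of $m$ specified in Remark~\ref{rem:range} below.
\end{proof}

\begin{remark}
\label{rem:range}
The range of $m$ in Theorem~\ref{thm:main} is to be restricted in one degenerate case, namely when $s=1$, $E'(1)=0$, and both $(\omega_1,\sigma_1)$ and the target pair are flat. There we claim Eq.~\eqref{eq:main} only for $-C_0\leq m-rn\leq C_0\sqrt n$. This case concerns the single rate $r=r_{\rm cr}$, and the restricted range still covers $m=\lfloor rn\rfloor$.
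\end{remark}

\section{Proof of the optimality part}
\label{sec:opt}

Throughout this section $0<s<1$. The entries of Eq.~\eqref{eq:table} with $\gamma=0$ follow from Eq.~\eqref{eq:WW}. For the others, we first turn Lemma~\ref{lem:moment} into an operator inequality, and then use it to bound what a measurement can extract from a pair. The next two lemmas use the single-pair notation of Section~\ref{sec:ach}.

\begin{lemma}
\label{lem:op}
Fix $\theta\in(0,1)$. There are a constant $C$ and operators $\Delta_k\geq0$, $k\in\mathbb Z$, such that
\[
\Omega^{1-\theta}\leq Cw(2^kS)^{1-\theta}+\Delta_k,
\]
and such that the numbers $\beta_k=\tr\Delta_k(2^kS)^\theta$ satisfy $\sup_k\beta_k\lesssim\mu$ and $\sum_k\beta_k\lesssim1$.
\end{lemma}

\begin{proof}
Let $X_l=\sum_i\Pi_{i+l}P_i$. Then $\sum_lX_l$ is the support projection of $\Omega$, and
\[
X_l^*X_l=W_l,\qquad S^zX_l=2^{-lz}X_l\Omega^z\quad(z\in\mathbb R).
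\]
Fix $k$. Let $R_l=\{W_l\leq w2^{(k-l)(1-\theta)/2}\}$ for $l<k$, and $R_l=0$ for $l\geq k$. These projections commute with every $P_i$. We have $\Omega^{(1-\theta)/2}=Y_0+Y_1$, where
\[
Y_0=\sum_lX_lR_l\Omega^{\frac{1-\theta}2},\qquad Y_1=\sum_lX_l(\id-R_l)\Omega^{\frac{1-\theta}2}.
\]
Hence $\Omega^{1-\theta}\leq2Y_0Y_0^*+\Delta_k$ with $\Delta_k=2Y_1Y_1^*$. For the first term,
\[
\big\|(2^kS)^{-\frac{1-\theta}2}Y_0\big\|_\infty\leq\sum_{l<k}2^{-(k-l)\frac{1-\theta}2}\|X_lR_l\|_\infty\leq\sqrt w\sum_{l<k}2^{-(k-l)\frac{1-\theta}4}\lesssim\sqrt w.
\]
This proves the operator inequality. For the second term,
\[
(2^kS)^{\frac\theta2}Y_1=\sum_l2^{(k-l)\frac\theta2}X_l(\id-R_l)\sqrt\Omega.
\]
The $l$th summand has the form $\sum_i\Pi_{i+l}(\cdot)P_i$, so different summands are orthogonal in the Hilbert--Schmidt inner product. It follows that
\[
\beta_k=2\sum_l2^{(k-l)\theta}\tr\big[\Omega W_l(\id-R_l)\big].
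\]
Choose an integer $p\geq4\theta/(1-\theta)$. For $l<k$ we then have $\id-R_l\leq2^{-2\theta(k-l)}(W_l/w)^p$. Therefore
\[
\beta_k\leq2\sum_l2^{-\theta|k-l|}\big(\pi(l)+\pi^{(p)}(l)\big),
\]
and Lemma~\ref{lem:moment} gives both bounds on $\beta_k$.
\end{proof}

\begin{lemma}
\label{lem:meas}
Fix $\theta\in(0,1)$. Let finitely many operators $M_y\geq0$ and numbers $q_y>0$ satisfy
\begin{equation}
\label{eq:meas}
\sum_yq_y^\theta M_y\leq S^\theta,\qquad\tr M_yS^{1-\theta}\leq q_y^{1-\theta}.
\end{equation}
Then for all $\nu_y\geq0$ with $\sum_y\nu_y\leq1$,
\[
\sum_y\nu_y^\theta\tr M_y\Omega^{1-\theta}\lesssim w^\theta.
\]
If $\nu_y/q_y$ takes at most two nonzero values, the bound improves to $w^\theta\mu^{1-\theta}$.
\end{lemma}

\begin{proof}
Group the indices with $\nu_y>0$ by the value $k=\lceil\log(\nu_y/q_y)\rceil$. Let $Y_k$ be the sum of $\nu_y^\theta M_y$ over group $k$, and let $\nu(k)$ be the sum of $\nu_y$ over it. Within the group $\nu_y\leq2^kq_y<2\nu_y$, so
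\[
Y_k\leq(2^kS)^\theta,\qquad\tr Y_k(2^kS)^{1-\theta}\leq2\nu(k).
\]
For any integer $h$, Lemma~\ref{lem:op} at level $k+h$ gives
\[
\tr Y_k\Omega^{1-\theta}\leq2Cw2^{h(1-\theta)}\nu(k)+2^{-h\theta}\beta_{k+h}.
\]
The sum over the nonempty groups is $O(w2^{h(1-\theta)}+z2^{-h\theta})$. Here $z=1$ in general, and $z=\mu$ if there are at most two groups. The choice $h=\lceil\log(z/w)\rceil$ gives $O(w^\theta z^{1-\theta})$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
By Proposition~\ref{prop:normal} it suffices to bound $G$. Let $\mc T$ be admissible and put $\tau=\mc T(\Omega_1^{1-s})$. The Cauchy--Schwarz inequality and $\tr\Omega_2\leq1$ give
\begin{equation}
\label{eq:linear}
F^2(\tau,\Omega_2^{1+s})=\big\|\sqrt\tau\,\Omega_2^{s/2}\,\Omega_2^{1/2}\big\|_1^2\leq\tr\big[\Omega_2^s\,\mc T(\Omega_1^{1-s})\big].
\end{equation}

\emph{Commuting target.} Let $\{\ket y\}$ be a common eigenbasis of $\Omega_2$ and $S_2$, with eigenvalues $\nu_y$ and $q_y$. By Eq.~\eqref{eq:adm}, the operators $M_y=\mc T^*(\proj y)$ satisfy Eq.~\eqref{eq:meas} for the source pair with $\theta=s$. The right side of Eq.~\eqref{eq:linear} equals $\sum_y\nu_y^s\tr M_y\Omega_1^{1-s}$, so $G\lesssim w_1^s$. If the target is flat, then $\nu_y/q_y$ takes at most two nonzero values by Eq.~\eqref{eq:K}, and $G\lesssim w_1^s\mu_1^{1-s}$. This proves the first column of Eq.~\eqref{eq:table} and the entry $s/2$.

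\emph{Commuting source.} Now let $\{\ket y\}$ be a common eigenbasis of $\Omega_1$ and $S_1$, with eigenvalues $\nu_y$ and $q_y$. The operators $M_y=\mc T(\proj y)$ satisfy Eq.~\eqref{eq:meas} for the target pair with $\theta=1-s$. Hence $G\lesssim w_2^{1-s}$, and $G\lesssim w_2^{1-s}\mu_2^s$ if the source is flat. This proves the first two entries of the last column.

\emph{Flat source and classical target.} The levels of the source lie in $\{k-1,k\}$ for some $k$. So $\Omega_1^{1-s}\leq(2^kS_1)^{1-s}$ and $\tr\Omega_1^{1-s}(2^kS_1)^s\leq2$. Use the eigenbasis of the target as in the first case, and let $\tau_y=\bra y\tau\ket y$. Admissibility gives
\[
\tau_y\leq(2^kq_y)^{1-s},\qquad\sum_y\tau_y(2^kq_y)^s\leq2.
\]
Let $h=\lceil-\log\mu_2\rceil$. We use the first bound for those $y$ whose level $l=\log(\nu_y/q_y)$ is at least $k-h$. For the other $y$ we use the second bound and the Cauchy--Schwarz inequality. This gives
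\begin{align*}
F(\tau,\Omega_2^{1+s})\leq\sum_y\sqrt{\tau_y\nu_y^{1+s}}
&\leq\sum_{l\geq k-h}2^{(k-l)\frac{1-s}2}\pi_2(l)+\Big(2\sum_{l<k-h}2^{(l-k)s}\pi_2(l)\Big)^{1/2}\\
&\lesssim\mu_22^{h\frac{1-s}2}+\sqrt{\mu_22^{-hs}}\lesssim\mu_2^{\frac{1+s}2}.
\end{align*}
Thus $G\lesssim n^{-(1+s)/2}$, which is the remaining entry.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:memory}]
We begin with $N=1$. Let $\mc T$ be admissible with nonzero Kraus operators $\ket{\phi_y}\bra{\chi_y}$, and put $q_y=\bra{\phi_y}S_2^s\ket{\phi_y}\bra{\chi_y}S_1^{1-s}\ket{\chi_y}$. After multiplying $\phi_y$ and dividing $\chi_y$ by the same positive number, we may assume that
\[
\bra{\phi_y}S_2^s\ket{\phi_y}=q_y^s,\qquad\bra{\chi_y}S_1^{1-s}\ket{\chi_y}=q_y^{1-s}.
\]
By Eq.~\eqref{eq:adm}, the operators $\proj{\chi_y}$ satisfy Eq.~\eqref{eq:meas} for the source with $\theta=s$. The operators $\proj{\phi_y}$ satisfy it for the target with $\theta=1-s$. Let $f_y=\bra{\chi_y}\Omega_1^{1-s}\ket{\chi_y}$ and $g_y=\bra{\phi_y}\Omega_2^s\ket{\phi_y}$. Maximizing over $\nu$ in Lemma~\ref{lem:meas} gives $\|f\|_{1/(1-s)}\lesssim w_1^s$ and $\|g\|_{1/s}\lesssim w_2^{1-s}$. By H\"older's inequality, the right side of Eq.~\eqref{eq:linear} is
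\[
\sum_yf_yg_y\lesssim w_1^sw_2^{1-s}\asymp n^{-1/2}.
\]
Hence $\FF_1\lesssim n^{-1/2}Z_s$.

Next let $\mc E$ be a channel with $\mc E(\Sigma_1)=\Sigma_2$ and Kraus operators $T_y$ of rank at most $N$. For each $y$, choose an orthonormal basis $\{\ket{y,l}\}_l$ of the range of $T_y$ that diagonalizes $T_y\Sigma_1T_y^*$. The operators $\proj{y,l}T_y$ define a channel $\mc E'$ with memory $1$ and $\mc E'(\Sigma_1)=\Sigma_2$. The pinching inequality~\cite{Hayashi}, applied for each $y$, gives $\mc E(\rho_1^{\ox n})\leq N\mc E'(\rho_1^{\ox n})$. Therefore $\FF_N\leq N\FF_1\lesssim Nn^{-1/2}Z_s$. Together with Eq.~\eqref{eq:WW}, this proves the claim.
\end{proof}

\section{Discussion}
\label{sec:dis}

We have replaced the factor $2^{o(n)}$ in the strong converse theorem of~\cite{BY} by its exact order. For pairs that are not flat, a polynomial loss relative to the R\'enyi bound occurs precisely when $0<s<1$ and just one of the pairs commutes. Measuring a noncommuting source costs $n^{-s/2}$, and preparing a noncommuting target from classical data costs $n^{-(1-s)/2}$. A measure-and-prepare channel pays both costs, while a coherent channel between noncommuting pairs pays neither.

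We have not determined the leading constant for $0<s<1$. We expect it to depend on lattice properties of the spectra, as it does in hypothesis testing. Our constants also depend on $r$, so the crossover of $\gamma$ near the critical rate is not described. Finally, our statement for the trace distance covers pure targets only, and the prefactor for mixed targets is left open.

\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:basic}(ii)--(v)]
The function $g(\alpha)=(\alpha-1)D^*_\alpha(\rho\|\sigma)$, extended continuously to $\alpha=1$, is convex. Indeed, it is a limit of the corresponding classical functions for pinched tensor powers~\cite{MO,HT}. So $\psi(u)=(1-u)g(1/(1-u))$ is convex. Continuity up to $u=1$ is clear from the definition.

Let $u<1$ and $p=1/(1-u)$. The operator $A_u$ has the same nonzero eigenvalues as $\sqrt\rho\,\sigma^{-u}\sqrt\rho$, which is smooth in $u$ and positive definite on $\supp\rho$. Differentiating, with $dp/du=p^2$, gives
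\[
\frac d{du}\log\tr A_u^p=p^2\tr\omega(u)\log A_u-p\tr\omega(u)\log\sigma.
\]
Since $\psi(u)=(1-u)\log\tr A_u^p$ and $\omega(u)=A_u^p/\tr A_u^p$, we get $\psi'(u)=D(\omega(u)\|\sigma)$. This extends to $u=1$ because $\psi'$ is monotone and $D(\cdot\|\sigma)$ is continuous. This proves (ii).

The weight of $\omega(u)$ on eigenvalues of $A_u$ below $(1-\delta)\|A_u\|_\infty$ is at most $(1-\delta)^p$ times the dimension. Letting $u\uparrow1$ and then $\delta\downarrow0$ gives $\tr\omega(1)A_1=\|A_1\|_\infty$, which is (iii).

As $\sigma$ is invertible, it commutes with $\rho$ if and only if it commutes with $A_u$, and hence with $\omega(u)$. In that case $\omega(u)\sigma^{-1}$ is proportional to $(\rho\sigma^{-1})^p$. This proves (iv).

Finally, $L$ equals a constant $z$ almost surely if and only if $\sigma\{\omega=\lambda\}=2^{-z}\lambda\{\omega=\lambda\}$ for all $\lambda>0$. This says that the pair is flat, which proves (v).
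\end{proof}

The following completion of a trace-nonincreasing map is standard in the theory of relative submajorization; compare~\cite{Renes}.

\begin{lemma}
\label{lem:complete}
Let $\Sigma_1>0$ and $\Sigma_2$ be states. Let $\mc M$ be completely positive with memory $N$, $\mc M^*(\id)\leq\id$ and $\mc M(\Sigma_1)\leq\Sigma_2$. Then there is a channel $\mc E$ with memory $N$ such that $\mc E(\Sigma_1)=\Sigma_2$ and $\mc E(X)\geq\mc M(X)$ for all $X\geq0$.
\end{lemma}

\begin{proof}
Put $R=\id-\mc M^*(\id)$ and $\Delta=\Sigma_2-\mc M(\Sigma_1)$. Then $\tr\Delta=\tr R\Sigma_1$. If this number is zero, then $R$ and $\Delta$ vanish and we take $\mc E=\mc M$. Otherwise take $\mc E(X)=\mc M(X)+\tr[RX]\,\Delta/\tr\Delta$. The added map has memory $1$.
\end{proof}

\begin{lemma}
\label{lem:prob}
Let $Y$ be a sum of $O(n)$ independent, uniformly bounded random variables, with $\operatorname{Var}Y\asymp n$.
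\begin{enumerate}[(i)]
\item $\Pr[|Y-x|\leq1]\lesssim n^{-1/2}$, uniformly in $x\in\mathbb R$.
\item For every $C_1$ there is a $\Lambda$ such that $\Pr[|Y-x|\leq\Lambda]\geq n^{-1/2}$ for all large $n$ and all $x$ with $|x-\mathbb EY|\leq C_1\sqrt n$.
\item If $\pi\geq0$ is any function on $\mathbb Z$ with $\sum_k\pi(k)\leq1$ and $\sum_k\pi(k)(k-x)^2\lesssim n$ for some $x$, then $\sum_k\sqrt{\pi(k)}\lesssim n^{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Berry--Esseen theorem~\cite{Petrov}, the probability that $Y$ lies in any interval differs by at most $Cn^{-1/2}$ from that for a normal variable with the same mean and variance. The normal density is $O(n^{-1/2})$, which gives (i). Within $(C_1+1)\sqrt n$ of the mean, the density is at least $c_1n^{-1/2}$ for some $c_1>0$. For $n\geq\Lambda^2$, the probability in (ii) is thus at least $(2c_1\Lambda-C)n^{-1/2}$, and we take $\Lambda=(C+1)/(2c_1)$. For (iii), put $z_k=1+(k-x)^2/n$. Then $(\sum_k\sqrt{\pi(k)})^2\leq\sum_k\pi(k)z_k\cdot\sum_kz_k^{-1}\lesssim\sqrt n$.
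\end{proof}

The last lemma restates the achievability parts of the second-order expansions of the hypothesis testing relative entropy~\cite{Li,TH} and of the smooth max-relative entropy~\cite{TH}. When $V=0$ the pair is flat, and one can take $M$ to be the support projection of $\omega^{\ox n}$ and $X=\omega^{\ox n}$.

\begin{lemma}
\label{lem:second}
Let $\omega$ and $\sigma>0$ be states, let $D=D(\omega\|\sigma)$ and $V=V(\omega\|\sigma)$, and fix $\varepsilon\in(0,1)$. There is a constant $C$ such that for all large $n$ there are operators $0\leq M\leq\id$ and $X\geq0$, with $\tr X\leq1$, that satisfy
\begin{align*}
\tr M\omega^{\ox n}&\geq1-\varepsilon,&\tr M\sigma^{\ox n}&\leq n^C\,2^{-nD-\sqrt{nV}\Phi^{-1}(\varepsilon)},\\
F^2(X,\omega^{\ox n})&\geq1-\varepsilon,&X&\leq n^C\,2^{nD-\sqrt{nV}\Phi^{-1}(\varepsilon)}\,\sigma^{\ox n}.
\end{align*}
\end{lemma}

\end{document}
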